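\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arctanh}{\operatorname{arctanh}}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\newcommand{\mat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\andd}{\quad \mbox{ and } \quad}
\renewcommand{\pmod}[1]{\ \left(\mathrm{mod}\, #1\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
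\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Quantum Modularity of Real-Quadratic Double Sums via Lambert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Bringmann and Nazaroglu used mock Maass theta functions to prove that twelve double sums of Lovejoy and Osburn give three vector-valued quantum modular forms for $\Gamma_0(2)$. In this paper, we give a short elementary proof. We write the sums as Lambert series, after which the only analytic tools needed are the partial fraction expansion of the cotangent and the Euler--Maclaurin formula.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Andrews, Dyson, and Hickerson \cite{ADH} found that the arithmetic of $\Q(\sqrt6)$ governs the coefficients of Ramanujan's series
\[
\sigma(q):=\sum_{n\ge0}\frac{q^{\binom{n+1}2}}{(-q)_n},\qquad\mbox{where } (a)_n=(a;q)_n:=\prod_{j=0}^{n-1}\left(1-aq^j\right).
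\]
Cohen \cite{Co} attached a Maass form to $\sigma$, and Zagier \cite{Za} deduced that the radial limits of $\sigma$ give a \emph{quantum modular form}. This is a function on a set of rational numbers whose failure to be modular is much more regular than the function itself.

Lovejoy and Osburn \cite{LoOs} later constructed twelve double sums which count ideals in $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt6)$. With the abbreviations
\[
X_{n,k}:=\frac{(-1)^{n+k}(q)_{n-1}}{(1-q^{2k-1})(q)_{n-k}}\quad(1\le k\le n),\qquad
Y_{n,k}:=\frac{(-1)^{n+k}(q)_{n}}{(1-q^{2k+1})(q)_{n-k}}\quad(0\le k\le n),
\]
and with summation over the indicated ranges, these are
\begin{align*}
L_1&:=\sum X_{n,k}\frac{q^{\binom{n+1}2+\binom{k+1}2}}{(q)_{k-1}},
&L_2&:=\sum Y_{n,k}\frac{q^{\binom{n+1}2+\binom{k+1}2}}{(q)_{k}},\\
L_3&:=q\sum X_{n,k}\frac{q^{\binom{n+1}2+\binom{k}2}}{(q)_{k-1}},
&L_4&:=-1+\sum Y_{n,k}\frac{q^{\binom{n+1}2+\binom{k}2}}{(q)_{k}},\\
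L_5&:=q\sum X_{n,k}\frac{(-1)_nq^{n+k^2-k}}{(q^2;q^2)_{k-1}},
&L_6&:=\sum X_{n,k}\frac{(-1)_nq^{n+k^2}}{(q^2;q^2)_{k-1}},\\
L_7&:=2\sideset{}{^*}\sum Y_{n,k}\frac{(-q)_nq^{k^2+k}}{(q^2;q^2)_{k}},
&L_8&:=-1+2\sideset{}{^*}\sum Y_{n,k}\frac{(-q)_nq^{k^2}}{(q^2;q^2)_{k}},\\
L_9&:=\sum X_{n,k}\frac{(-1)_nq^{n+\binom{k+1}2}}{(q)_{k-1}},
&L_{10}&:=q\sum X_{n,k}\frac{(-1)_nq^{n+\binom{k}2}}{(q)_{k-1}},\\
L_{11}&:=2\sideset{}{^*}\sum Y_{n,k}\frac{(-q)_nq^{\binom{k+1}2}}{(q)_{k}},
&L_{12}&:=-2+2\sideset{}{^*}\sum Y_{n,k}\frac{(-q)_nq^{\binom{k}2}}{(q)_{k}}.
\end{align*}
A starred sum is the mean of the limits of its even and its odd partial sums in $n$. Lovejoy and Osburn asked whether these series also lead to quantum modular forms, and Bringmann and Nazaroglu \cite{BN} showed that they do. To state their theorem, put $e(z):=e^{2\pi iz}$ and $q^\alpha:=e(\alpha\tau)$ for $\tau\in\H$, and let
\begin{align*}
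f(\tau)&:=\left(q^{-\frac{17}{32}}L_1,\ q^{\frac7{32}}L_2,\ q^{-\frac{33}{32}}L_3,\ q^{-\frac9{32}}L_4\right)^T,\\
g(\tau)&:=\left(q^{-1}L_5,\ q^{-\frac12}L_6,\ q^{\frac16}L_7,\ q^{-\frac13}L_8\right)^T-\frac\kappa\pi,
\qquad \kappa:=\left(2\arctanh\left(\tfrac1{\sqrt3}\right),0,0,0\right)^T,\\
h(\tau)&:=\left(q^{-\frac9{16}}L_9,\ q^{-\frac{17}{16}}L_{10},\ q^{\frac5{48}}L_{11},\ q^{-\frac{19}{48}}L_{12}\right)^T.
\end{align*}
Let $\calQ$ be the set of all rationals $x=-\frac{d_x}{c_x}$ with $M_x=\pmat{a_x&b_x\\c_x&d_x}\in\Gamma_0(2)$.

\begin{thm}[Bringmann--Nazaroglu]\label{thm:main}
There are representations $\Lambda,\Phi,\Omega:\Gamma_0(2)\to\mathrm{GL}_4(\C)$, given explicitly in Propositions \ref{prop:f}, \ref{prop:g}, and \ref{prop:h}, for which the following hold.
\begin{enumerate}[leftmargin=20pt,label=\rm\arabic*)]
\item For every $x\in\calQ$ the limits
\[
\mathfrak f(x):=\lim_{t\to0^+}f(x+it),\quad
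\mathfrak g(x):=\lim_{t\to0^+}\left(g(x+it)-\frac{\Phi_{M_x}^{-1}\kappa}{\pi|c_x|t}\right),\quad
\mathfrak h(x):=\lim_{t\to0^+}h(x+it)
\]
exist.
\item Let $(\mathfrak u,\Psi)$ be $(\mathfrak f,\Lambda)$, $(\mathfrak g,\Phi)$, or $(\mathfrak h,\Omega)$, and let $M=\pmat{a&b\\c&d}\in\Gamma_0(2)$. The obstruction to modularity
\[
|cx+d|^{-1}\Psi_M^{-1}\mathfrak u(Mx)-\mathfrak u(x)\qquad(x\in\calQ,\ cx+d\neq0)
\]
vanishes if $c=0$. If $c\ne0$, then it extends holomorphically from $x>-\frac dc$ to $\C\setminus(-\infty,-\frac dc]$, and from $x<-\frac dc$ to $\C\setminus[-\frac dc,\infty)$.
\end{enumerate}
\end{thm}

This is Theorem 1.1 of \cite{BN}, in the precise form of Propositions 4.5, 5.5, and 6.5 there. The original proof attaches Zwegers' mock Maass theta functions \cite{Zw} to the $L_j$ and shows that the terms completing them cancel. It then returns from the resulting Maass forms to $q$-series through the integrals of Lewis and Zagier \cite{LZ}, whose boundary behavior is delicate when there is a constant term. Since then, Li and Roehrig \cite{LR} have recast Zwegers' functions as theta integrals, and Bringmann, Craig, and Nazaroglu \cite{BCN} have written obstructions of this kind as Mordell-type integrals. Both papers stay within the theory of Maass forms.

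Our proof uses neither Maass forms nor theta functions. The number of ideals of given norm in a quadratic field is a divisor sum, so each $L_j$ is a Lambert series. A Lambert series is a sum of fractions $\frac{\psi(m,n)}{m\tau+n}$ over half of a lattice. A modular transformation merely moves the half-plane, and therefore the obstruction is a sum over a cone, which is holomorphic on a cut plane. A single application of the Euler--Maclaurin formula then gives the limits, whether or not there is a pole. It also gives finite parts at all rational numbers, as explicit finite sums. About the $L_j$ we use only the ideal counts in \cite[Theorems 1.1--1.3]{LoOs}, and we use no result of \cite{BN}.

Sums over half of a lattice are classical; see Glaeske \cite{Gl}, Lewittes \cite{Le}, and Berndt \cite{Be}. The continuation of obstructions of Lambert series to a cut plane is known from work of Lewis and Zagier \cite{LZ}, Bettin and Conrey \cite{BC}, and Zagier \cite{Za2}; for twisted and shifted variants see \cite{AM,BD,Fo}. The partial Fourier transform below is the usual way to linearize the Weil representation of a hyperbolic plane, and our use of Euler--Maclaurin summation follows \cite{Za3}. What we add is the observation that the three vectors fit into this setting, together with a grouping of terms that makes the lattice sums converge absolutely in weight one. Unlike the method of \cite{BN}, ours is limited to series whose coefficients are divisor sums.

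The paper proceeds as follows. Section \ref{sec:lambert} contains all of the analysis, and Section \ref{sec:finite} contains three finite computations. In Sections \ref{sec:f}, \ref{sec:g}, and \ref{sec:h} we deduce Theorem \ref{thm:main} for $f$, $g$, and $h$, respectively. An appendix compares our formulas with those of \cite{BN}.

\section{Lambert Series and Quantum Modular Forms}\label{sec:lambert}

Write $\zeta_n:=e(\frac1n)$. The group $\Gamma_0(2)$ has the generators $T:=\pmat{1&1\\0&1}$, $R:=\pmat{1&0\\2&1}$, and $-I$, and it acts from the right on the lattice $\calL:=\Z\times\frac12\Z$ of row vectors $\bm v=(m,n)$.

Fix $N\in\N$ and a column $\phi=(\phi_r)$ of nonzero functions $\phi_r:(\Z/2N\Z)^2\to\C$, indexed by distinct residues $r$ modulo $N$. Its \emph{Lambert series} and its \emph{partial Fourier transform} are
\[
u(\tau):=\sum_{m,k\ge1}\phi(m,k)q^{\frac{mk}N}
\andd
\psi(m,n):=\frac1{2N}\sum_{k\pmod{2N}}\phi(m,k)\,e\left(-\frac{nk}N\right)\quad((m,n)\in\calL).
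\]

\begin{defn}\label{def:adm}
We call $\phi$ \emph{admissible} if it has the following properties:
\begin{enumerate}[leftmargin=20pt,label=\arabic*)]
\item Each $\phi_r(m,k)$ is symmetric in $m$ and $k$, and vanishes unless $mk\equiv r\pmod N$.
\item There is an even, nontrivial character $\chi$ of $(\Z/2N\Z)^\times$ with $\phi(jm,k)=\chi(j)\phi(m,jk)$ for all $j\in(\Z/2N\Z)^\times$.
\item There is a matrix $\Psi_R$ with $\psi(m-2n,n)=\Psi_R\psi(m,n)$.
\end{enumerate}
\end{defn}

For the rest of this section, $\phi$ is admissible. By 2) we have $\psi(j\bm v)=\chi(j)\psi(\bm v)$. Hence the $2N\Z^2$-periodic function $\psi$ is \emph{even and has mean zero on every subgroup of $\calL$}; in particular $\psi(\bm0)=0$. Likewise, $m\mapsto\phi(m,0)$ has mean zero.

By 1), the $\psi_r$ are linearly independent and $\psi_r(m,n-m)=\zeta_N^r\psi_r(m,n)$. Their span is thus stable under all three generators, and we obtain a representation $\Psi$ of $\Gamma_0(2)$ with
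\begin{equation}\label{eq:rep}
\psi\left(\bm vM^{-1}\right)=\Psi_M\psi(\bm v),\qquad \Psi_T=\operatorname{diag}\left(\zeta_N^r\right),\qquad\Psi_{-I}=I.
\end{equation}
We call it the \emph{multiplier} of $\phi$. Note that $u(\tau+1)=\Psi_Tu(\tau)$.

We first write $u$ as a lattice sum. Two independent vectors in $2N\Z^2$, one of them on the line $m=0$, span a closed parallelogram. We call its translates by integral combinations of these vectors \emph{tiles}. For a tile $P$ we set
\[
S_P(\tau):=\sideset{}{'}\sum_{\bm v\in P\cap\calL}\frac{\psi(\bm v)}{\bm v[\tau]},\qquad\mbox{where }\bm v[\tau]:=m\tau+n.
\]
The prime means that points on edges have weight $\frac12$ and that the vertices, where $\psi$ vanishes, are omitted.

\begin{lem}\label{lem:tiles}
For a fixed tiling we have $S_P(\tau)\ll(\min_{\bm v\in P}|\bm v[\tau]|)^{-3}$, uniformly in $P$ and in bounded $\tau\in\C$ for which this minimum is nonzero. For $\tau\in\H$ the series $\sum_PS_P(\tau)$ converges absolutely, and
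\[
\sum_{P\subset\{m\ge0\}}S_P(\tau)=-\frac{2\pi i}Nu(\tau).
\]
\end{lem}

\begin{proof}
Let $\bm v_0$ be the center of $P$. We have $\sum'\psi(\bm v)=0$, since $\psi$ has mean zero. We also have $\sum'\psi(\bm v)(\bm v-\bm v_0)[\tau]=0$, since $\bm v\mapsto2\bm v_0-\bm v$ preserves $P\cap\calL$ and $\psi$. So if we insert $z=\bm v[\tau]$ and $z_0=\bm v_0[\tau]$ in
\[
\frac1z=\frac1{z_0}-\frac{z-z_0}{z_0^2}+\frac{(z-z_0)^2}{z_0^2z},
\]
then only the last term contributes to $S_P$. This proves the bound. Absolute convergence follows because $|\bm v[\tau]|\gg_\tau|\bm v|$ for $\tau\in\H$.

For $z\in\H$ we have, with symmetric summation on the left,
\[
\sum_{\ell\in\Z}\frac1{z+\ell}=\pi\cot(\pi z)=-2\pi i\Bigg(\frac12+\sum_{k\ge1}e(kz)\Bigg).
\]
Take $z=\frac{m\tau+n}N$ and use the inversion formula $\phi(m,k)=\sum_{n\in\frac12\Z/N\Z}\psi(m,n)e(\frac{nk}N)$. For $m\ge1$ this gives
\[
\sum_{n\in\frac12\Z}\frac{\psi(m,n)}{m\tau+n}=-\frac{2\pi i}N\Bigg(\frac{\phi(m,0)}2+\sum_{k\ge1}\phi(m,k)q^{\frac{mk}N}\Bigg).
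\]
For $m=0$ the sum over $n\neq0$ vanishes, because $\psi$ is even. Bounded shifts of the cutoffs do not affect these sums, as their terms tend to zero.

The tiles in $\{m\geq0\}$ form strips $m_1\le m\le m_2$ with $m_1,m_2\in2N\Z$. The sum of $S_P$ over a strip is therefore the sum of the above expressions over $m_1\le m\le m_2$, with the two outer ones halved. In each strip the terms $\phi(m,0)$ add up to zero. Adding the strips gives the claim.
\end{proof}

The transformation law on $\H$ comes from comparing two half-planes.

\begin{prop}\label{prop:cocycle}
For $M=\pmat{a&b\\c&d}\in\Gamma_0(2)$, the function
\[
\calU_M(\tau):=(c\tau+d)^{-1}\Psi_M^{-1}u(M\tau)-u(\tau)
\]
vanishes if $(c,d)=(0,1)$, and extends holomorphically to $\{\tau\in\C:c\tau+d\notin(-\infty,0]\}$ if $c\neq0$.
\end{prop}

\begin{proof}
The first claim was noted above, so let $c\ne0$ and put $w:=c\tau+d$. We use the tiling spanned by $2N(c,d)$ and $2N(0,1)$, and we write $\bm v=\xi(c,d)+\eta(0,1)$. Let $S^{\pm\pm}$ be the sums of $S_P(\tau)$ over the four quadrants, the signs being those of $\xi$ and $\eta$. Since $m=c\xi$ and $S_{-P}=-S_P$, Lemma \ref{lem:tiles} gives
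\[
-\frac{2\pi i}Nu(\tau)=\sgn(c)\left(S^{++}+S^{+-}\right).
\]
The map $\bm v\mapsto\bm v':=\bm vM^{-1}=\xi(0,1)+\eta(-c,a)$ carries our tiling to another one to which the lemma applies. We have $m'=-c\eta$, $\bm v[\tau]=w\,\bm v'[M\tau]$, and $\psi(\bm v)=\Psi_M^{-1}\psi(\bm v')$. Hence the lemma at the point $M\tau$ gives
\[
-\frac{2\pi i}Nw^{-1}\Psi_M^{-1}u(M\tau)=\sgn(c)\left(S^{+-}+S^{--}\right).
\]
Subtracting and using $S^{--}=-S^{++}$, we find
\[
\calU_M(\tau)=\sgn(c)\frac N{\pi i}S^{++}.
\]
For $\xi,\eta\ge0$ we have $|\bm v[\tau]|=|\xi w+\eta|\gg\xi+\eta$, locally uniformly in $w\in\C\setminus(-\infty,0]$. By the bound in Lemma \ref{lem:tiles}, the series $S^{++}$ converges locally uniformly there, and so it is holomorphic.
\end{proof}

We turn to the behavior of $u$ near a rational point.

\begin{prop}\label{prop:limit}
Let $x\in\Q$, and let $p\in\N$ be a period in both variables of $\phi^x(m,k):=\phi(m,k)e(\frac{mkx}N)$. There is a vector $\gamma_x$ such that, as $t\to0$ with $|\arg(t)|\le\frac\pi4$,
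\begin{equation}\label{eq:expansion}
u(x+it)=\frac{\gamma_x}{\pi t}+\mathfrak u(x)+O(|t|),\qquad
\mathfrak u(x):=\sum_{m,k=1}^p\phi^x(m,k)\left(\frac12-\frac mp\right)\left(\frac12-\frac kp\right).
\end{equation}
If $x\in\calQ$, then
\begin{equation}\label{eq:pole}
\gamma_x=\frac{\Psi_{M_x}^{-1}\kappa_\phi}{|c_x|},\qquad\mbox{where }\kappa_\phi:=N\sum_{n\in\frac12\N}\frac{\psi(0,n)}n.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho(m)$ be the mean of $\phi^x(m,k)$ over $k$. It equals $\psi(m,-mx)$ if $(m,-mx)\in\calL$. Otherwise it vanishes, as the shift $k\mapsto k+2N$ shows. Thus $\rho$ has mean zero. By the symmetry of $\phi^x$, the function
\[
\theta(m,k):=\phi^x(m,k)-\rho(m)+\rho(k)
\]
has mean $0$ over $k$ and mean $2\rho(k)$ over $m$. The antisymmetric term that we added does not change the Lambert series. So, with $s:=\frac{2\pi t}N$,
\[
u(x+it)=\sum_{m=1}^p\sum_{j\ge0}F_m\big((m+jp)s\big),\qquad
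F_m(z):=\sum_{k\ge1}\theta(m,k)e^{-kz}=\frac{\sum_{k=1}^p\theta(m,k)e^{-kz}}{1-e^{-pz}}.
\]
The numerator vanishes at $z=0$. Hence $F_m$ is holomorphic there, with $F_m(0)=\sum_{k=1}^p\theta(m,k)(\frac12-\frac kp)$. Moreover, $F_m$ and its derivatives decay exponentially in $|\arg(z)|\le\frac\pi4$. We apply the Euler--Maclaurin formula to $y\mapsto F_m(ysp)$ and rotate the ray of integration to the real axis. This yields
\[
\sum_{j\ge0}F_m\big((m+jp)s\big)=\frac1{ps}\int_0^\infty F_m(z)\,dz+\left(\frac12-\frac mp\right)F_m(0)+O(|s|),
\]
because the remainder is $\ll|sF_m'(0)|+|s|^2\int_0^\infty|F_m''(ysp)|\,dy\ll|s|$. Now sum over $m$. The constant terms add up to $\mathfrak u(x)$, since the antisymmetric term again drops out. Since $\frac1p\sum_{m=1}^pF_m(z)=2\sum_{k\ge1}\rho(k)e^{-kz}$, Abel's limit theorem shows that the integrals contribute $\frac{\gamma_x}{\pi t}$ with
\[
\gamma_x=N\sum_{k\ge1}\frac{\rho(k)}k.
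\]

For $x\in\calQ$ we may assume that $c_x>0$. Then $(k,-kx)\in\calL$ exactly if $k=c_xn$ with $n\in\frac12\Z$. In that case $(k,-kx)=(0,n)M_x$, so \eqref{eq:pole} follows from \eqref{eq:rep}.
\end{proof}

Quantum modularity is now a comparison of constant terms.

\begin{thm}\label{thm:quantum}
Let $M=\pmat{a&b\\c&d}\in\Gamma_0(2)$ and $x\in\Q$ with $\pm(cx+d)>0$. Then
\[
\mathfrak u(Mx)=|cx+d|\,\Psi_M\big(\mathfrak u(x)+\calU_{\pm M}(x)\big).
\]
In particular, $(\mathfrak u,\Psi)$ satisfies part {\rm 2)} of Theorem \ref{thm:main}, even with $\Q$ in place of $\calQ$.
\end{thm}

\begin{proof}
Replacing $M$ by $-M$ if necessary, we assume that $cx+d>0$. For $\tau=x+it$ with $t\to0^+$ we have $M\tau=Mx+it'$, where $t':=\frac t{(cx+d)(c\tau+d)}$ and $\arg(t')\to0$. Applying \eqref{eq:expansion} at $x$ and at $Mx$ gives
\[
\calU_M(x+it)=\frac{(cx+d)\Psi_M^{-1}\gamma_{Mx}-\gamma_x}{\pi t}+\frac{\Psi_M^{-1}\mathfrak u(Mx)}{cx+d}-\mathfrak u(x)+O(t).
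\]
By Proposition \ref{prop:cocycle}, the left-hand side tends to $\calU_M(x)$. So the polar term vanishes and the constant term equals $\calU_M(x)$.
\end{proof}

\section{Finite Fourier Transforms}\label{sec:finite}

In our examples $\psi$ splits into factors belonging to the primes $2$ and $3$. Here we check condition 3) of Definition \ref{def:adm} for these factors. Let $\chi_D:=(\frac D\cdot)$ be the Kronecker symbol, and let $\delta_S$ be $1$ if the statement $S$ holds and $0$ otherwise. For $j\in\{0,1\}$ we set
\[
\alpha_j(m,k):=\frac{\chi_{-3}(m)+\chi_{-3}(k)}{1+j}\,\delta_{mk\equiv j\pmod3},\qquad
\beta_j(m,k):=\big(\chi_{-4}(m)+\chi_{-4}(k)\big)\delta_{mk\equiv j\pmod2}.
\]
These functions are symmetric. They satisfy the identity in condition 2) with the characters $\chi_{-3}$ and $\chi_{-4}$, respectively. For $(m,n)\in\calL$ we define
\[
A_j(m,n):=\sum_{k\pmod3}\alpha_j(m,k)\zeta_3^{-2nk}\andd B_j(m,n):=\sum_{k\pmod4}\beta_j(m,k)i^{2nk}.
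\]
We read the indices of $\alpha$ and $A$ modulo $3$, and those of $\beta$ and $B$ modulo $2$.

\begin{lem}\label{lem:AB}
We have $B_j(m-2n,n)=B_{j+1}(m,n)$ and
\[
\mat{A_0\\A_1}(m-2n,n)=\calA\mat{A_0\\A_1}(m,n),\qquad\mbox{where }\calA:=\frac1{\sqrt3}\mat{-i&2\zeta_{12}\\\zeta_{12}&\zeta_{12}^{-1}}.
\]
\end{lem}

\begin{proof}
If $2n$ is even, then $B_j(m,n)=2\chi_{-4}(m-2jn)$. If $2n$ is odd, then $B_j(m,n)=2i^{2n}\delta_{m\equiv j\pmod2}$. This gives the first claim.

The $A_j$ are odd functions on $\calL/3\calL=(\Z/3\Z)^2$, so the second claim only has to be checked at four points. It can be read off from the following table:
\[
\begin{array}{c|cc|cc}
(m,n)&A_0(m,n)&A_1(m,n)&A_0(m-2n,n)&A_1(m-2n,n)\\\hline
(1,0)&1&1&1&1\\
(1,1)&1&\zeta_3&-1&-\zeta_3^2\\
(1,2)&1&\zeta_3^2&-i\sqrt3&0\\
(0,1)&i\sqrt3&0&1&\zeta_3
\end{array}\qedhere
\]
\end{proof}

Next let $(K,\chi)$ be $(32,\chi_8)$ or $(16,\chi_{-8})$. For a residue $r$ modulo $K$ with $r\equiv7\pmod8$ we put
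\[
C_r(m,n):=\chi(m)\zeta_K^{-rn/m}\quad\mbox{if $m$ is odd and $n\in\Z$},
\]
and $C_r(m,n):=0$ elsewhere on $\calL$. Division by odd numbers is carried out modulo $K$.

\begin{lem}\label{lem:C}
We have $C_r(m-2n,n)=\sum_s\calC_K(r,s)C_s(m,n)$, where $s$ runs over the residues modulo $K$ with $s\equiv7\pmod8$, and
\[
\calC_{16}(r,s):=\frac{1-\zeta_{16}^{r+s}}2,\qquad
\calC_{32}(r,s):=\frac{1+\zeta_{32}^{r+s}-\zeta_{32}^{11r-s}-\zeta_{32}^{22r+2s}}4.
\]
\end{lem}

\begin{proof}
Both sides vanish unless $m$ is odd and $n\in\Z$. In that case $C_r(m-2n,n)=\chi(m)G(n/m)$, where
\[
G(z):=\chi(1-2z)\zeta_K^{-rz/(1-2z)}\qquad(z\in\Z/K\Z).
\]
The shift $z\mapsto z+\frac K8$ increases $\frac z{1-2z}$ by $\frac K8y^{-1}$, where $y:=(1-2z)(1-2z-\frac K4)$. It therefore multiplies $G$ by $\chi(y)\zeta_8^{y}$. This factor equals $\zeta_8$, because $y\equiv1\pmod8$ for $K=32$ and $y\equiv5\pmod8$ for $K=16$. Hence the Fourier expansion of $G$ involves only the characters $\zeta_K^{-sz}$ with $s\equiv7\pmod8$. Their coefficients are $\frac8K\sum_{z\pmod{K/8}}G(z)\zeta_K^{sz}$, and the representatives $z\in\{0,1\}$ and $z\in\{0,1,-1,2\}$, respectively, give the stated values.
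\end{proof}

\section{The functions $L_1$--$L_4$}\label{sec:f}

Let $a_D(n)$ be the number of ideals of norm $n$ in the ring of integers of the quadratic field of discriminant $D$. In all three families we use the classical formula
\begin{equation}\label{eq:divisor}
a_D(n)=\sum_{mk=n}\chi_D(m).
\end{equation}
In such sums, and in the $q$-series below, all summation variables are positive integers.

\subsection{Rewriting as Lambert series}
We label the components of $f$, in order, by $r=15,7,31,23$. Theorem 1.1 of \cite{LoOs} states that
\[
f_r(\tau)=\frac12\sum_{n\equiv r\pmod{32}}a_8(n)q^{\frac n{32}}.
\]
By \eqref{eq:divisor}, $f$ is the Lambert series with $N=32$ and
\[
\phi_r(m,k)=\tfrac12\chi_8(m)\delta_{mk\equiv r\pmod{32}}.
\]

\subsection{Quantum modularity}
\begin{prop}\label{prop:f}
Theorem \ref{thm:main} holds for $f$, with $\Lambda_{-I}=I$, $\Lambda_T=\operatorname{diag}(\zeta_{32}^r)$, and $\Lambda_R=\calC_{32}$.
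\end{prop}

\begin{proof}
The function $\phi_r$ is symmetric because $\chi_8(r)=1$, and condition 2) holds with $\chi_8$. We have $\psi_r=\frac1{64}C_r$ with $K=32$, so condition 3) is Lemma \ref{lem:C}. Finally, $\phi(0,k)=0$ gives $\kappa_\phi=0$. Now apply Proposition \ref{prop:limit} and Theorem \ref{thm:quantum}.
\end{proof}

\section{The functions $L_5$--$L_8$}\label{sec:g}

\subsection{Rewriting as Lambert series}
The ring $\Z[\sqrt3]$ is a principal ideal domain whose units have norm $1$. Let $a^\pm(n)$ be the number of its ideals whose generators have norm $\pm n$. We label the components of $u:=g+\frac\kappa\pi$, in order, by $r=0,3,1,4$. Theorem 1.2 of \cite{LoOs} states that
\[
u_r(\tau)=2\sum_{n\equiv r\pmod2}a^-(n)q^{\frac n2}\quad(r=0,3),\qquad
u_r(\tau)=\sum_{n\equiv r\pmod6}a_{12}(n)q^{\frac n6}\quad(r=1,4).
\]

\begin{lem}\label{lem:g}
The function $u$ is the Lambert series with $N=6$ and $\phi_r=\frac12\alpha_r\beta_r$.
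\end{lem}

\begin{proof}
Multiplication by $\sqrt3$ shows that $a^-(n)=a^+(3n)$. No element has norm $\equiv2\pmod3$, so $a_{12}(n)=a^+(n)$ for $n\equiv1\pmod3$. Thus $u_r$ equals $\sum_{n\equiv r\pmod6}a^+(n)q^{n/6}$, doubled if $3\mid r$.

Next we recall the identity of genus theory
\[
a^+(n)-a^-(n)=\sum_{mk=n}\chi_{-3}(m)\chi_{-4}(k).
\]
To verify it, note that both sides are multiplicative. For $n=2^j$ both are $(-1)^j$, as $1+\sqrt3$ has norm $-2$. For odd $n$ both are $\chi_{-4}(n)a_{12}(n)$, as odd norms of elements are $\equiv1\pmod4$. Adding \eqref{eq:divisor} and symmetrizing in $m$ and $k$, we obtain
\[
a^+(n)=\frac14\sum_{mk=n}\big(\chi_{-3}(m)+\chi_{-3}(k)\big)\big(\chi_{-4}(m)+\chi_{-4}(k)\big).\qedhere
\]
\end{proof}

\subsection{Quantum modularity}
\begin{prop}\label{prop:g}
Theorem \ref{thm:main} holds for $g$, with $\Phi_{-I}=I$, $\Phi_T=\operatorname{diag}(\zeta_6^r)$, and
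\[
\Phi_R=\frac1{\sqrt3}\mat{0&-i&2\zeta_{12}&0\\-i&0&0&2\zeta_{12}\\\zeta_{12}&0&0&\zeta_{12}^{-1}\\0&\zeta_{12}&\zeta_{12}^{-1}&0}.
\]
\end{prop}

\begin{proof}
Conditions 1) and 2) hold for the function $\phi$ of Lemma \ref{lem:g}, with the character $\chi_{12}=\chi_{-3}\chi_{-4}$. Since $e(-\frac{nk}6)=\zeta_3^{-2nk}i^{2nk}$, the Chinese remainder theorem gives
\[
\psi=\tfrac1{24}\left(A_0B_0,\ A_0B_1,\ A_1B_1,\ A_1B_0\right)^T.
\]
Lemma \ref{lem:AB} now yields condition 3) with the stated matrix. On the line $m=0$ only the first component is nonzero, and it equals $\frac{\sqrt3}{12}\chi_{12}(2n)$. By Dirichlet's class number formula, the first component of $\kappa_\phi$ is therefore
\[
\sqrt3\,L(1,\chi_{12})=\log\left(2+\sqrt3\right)=2\arctanh\left(\tfrac1{\sqrt3}\right).
\]
So $\kappa_\phi=\kappa$, and Proposition \ref{prop:limit} shows that $\mathfrak g$ exists and equals $\mathfrak u-\frac\kappa\pi$.

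Theorem \ref{thm:quantum} applies to $\mathfrak u$. Subtracting $\frac\kappa\pi$ adds $\frac1\pi(\kappa-|cx+d|^{-1}\Phi_M^{-1}\kappa)$ to the obstruction. For $c=0$ this term vanishes, because $\Phi_T\kappa=\kappa$. For $c\neq0$ it extends holomorphically to $\C\setminus\{-\frac dc\}$ from either side of $-\frac dc$.
\end{proof}

\section{The functions $L_9$--$L_{12}$}\label{sec:h}

\subsection{Rewriting as Lambert series}
We label the components of $h$, in order, by $r=21,45,5,29$. Theorem 1.3 of \cite{LoOs} states that
\[
h_r(\tau)=\sum_{n\equiv\frac r3\pmod{16}}a_{24}(n)q^{\frac n{16}}\quad(r=21,45),\qquad
h_r(\tau)=\frac12\sum_{n\equiv r\pmod{48}}a_{24}(n)q^{\frac n{48}}\quad(r=5,29).
\]

\begin{lem}\label{lem:h}
The function $h$ is the Lambert series with $N=48$ and
\[
\phi_r(m,k)=\tfrac12\alpha_{-r}(m,-k)\chi_{-8}(m)\delta_{mk\equiv r\pmod{16}}.
\]
Each $\phi_r$ is symmetric.
\end{lem}

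\begin{proof}
Since $3$ ramifies, we have $a_{24}(n)=a_{24}(3n)$. Thus $h_r$ equals $\sum_{n\equiv r\pmod{48}}a_{24}(n)q^{n/48}$, halved if $3\nmid r$. All $n$ that occur satisfy $n\equiv5\pmod8$, so $\chi_{-8}(k)=-\chi_{-8}(m)$ whenever $mk=n$. As $\chi_{24}=\chi_{-3}\chi_{-8}$, symmetrizing \eqref{eq:divisor} gives
\[
a_{24}(n)=\frac12\sum_{mk=n}\big(\chi_{-3}(m)+\chi_{-3}(-k)\big)\chi_{-8}(m),
\]
with a summand that is symmetric in $m$ and $k$. Both claims follow.
\end{proof}

\subsection{Quantum modularity}
\begin{prop}\label{prop:h}
Theorem \ref{thm:main} holds for $h$, with $\Omega_{-I}=I$, $\Omega_T=\operatorname{diag}(\zeta_{48}^r)$, and the Kronecker product $\Omega_R=\calA\otimes\calC_{16}$.
\end{prop}

\begin{proof}
Condition 1) follows from Lemma \ref{lem:h}, and condition 2) holds with $\chi_{24}$. As $\phi$ has period $48$, we have $\psi(m,n)=0$ for $n\notin\Z$. For $n\in\Z$ we have $e(-\frac{nk}{48})=\zeta_3^{2nk}\zeta_{16}^{5nk}$. The Chinese remainder theorem then gives $\psi_r=\frac1{96}A_{-r}C_{-5r}$ with $K=16$, that is,
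\[
\psi=\tfrac1{96}\left(A_0C_7,\ A_0C_{15},\ A_1C_7,\ A_1C_{15}\right)^T.
\]
So condition 3) follows from Lemmas \ref{lem:AB} and \ref{lem:C}. Again $\phi(0,k)=0$ gives $\kappa_\phi=0$, and we apply Proposition \ref{prop:limit} and Theorem \ref{thm:quantum}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section*{Appendix: Comparison and Numerical Examples}

Nothing in this appendix is needed for the proof. In \cite{BN} the components are ordered as
\[
(L_3,L_2,L_4,L_1),\qquad(L_5,L_7,L_8,L_6),\qquad(L_{10},L_{11},L_{12},L_9).
\]
After this reordering, our multipliers are those of Propositions 4.4, 5.4, and 6.4 there. For example, $\calC_{32}(31,31)=\frac1{\sqrt2}\zeta_{32}^{31}\cos(\frac{3\pi}{16})$. By the identity theorem, our obstructions therefore continue the period integrals of that paper.

Consider also $g$ at $x=\frac{11}{12}$. The first component of $\gamma_x$ is $\frac1{12}\log(2+\sqrt3)=0.109746\ldots$. For the second component of $\mathfrak g$ it is quickest to start from
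\[
q^{-\frac12}L_6=2\sum_{mk\equiv3\pmod4}\chi_{12}(m)q^{\frac{mk}2}.
\]
The Euler--Maclaurin step of Proposition \ref{prop:limit}, with $p=24$, gives the value $2(\zeta_{24}^5-\zeta_{24})=-\sqrt2+\sqrt2\,i$. Both numbers match the decimal values in the appendix of \cite{BN}.

\begin{thebibliography}{99}

\bibitem{AM} M. Aljanabi and K. Mondal, \emph{Quantum modularity and resurgence of the $q$-Pochhammer symbol}, arXiv:2611.36965.

\bibitem{ADH} G. Andrews, F. Dyson, and D. Hickerson, \emph{Partitions and indefinite quadratic forms}, Invent. Math. \textbf{91} (1988), 391--407.

\bibitem{Be} B. Berndt, \emph{Generalized Dedekind eta-functions and generalized Dedekind sums}, Trans. Amer. Math. Soc. \textbf{178} (1973), 495--508.

\bibitem{BC} S. Bettin and B. Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

\bibitem{BCN} K. Bringmann, W. Craig, and C. Nazaroglu, \emph{Precision asymptotics for partitions featuring false-indefinite theta functions}, arXiv:2409.17818.

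\bibitem{BN} K. Bringmann and C. Nazaroglu, \emph{Quantum modular forms from real-quadratic double sums}, arXiv:2205.02643.

\bibitem{BD} D. Broadhurst and D. Dorigoni, \emph{Resurgent Lambert series with characters}, arXiv:2507.21352.

\bibitem{Co} H. Cohen, \emph{$q$-identities for Maass waveforms}, Invent. Math. \textbf{91} (1988), 409--422.

\bibitem{Fo} A. Folsom, \emph{Twisted Eisenstein series, cotangent-zeta sums, and quantum modular forms}, Trans. London Math. Soc. \textbf{7} (2020), 33--48.

\bibitem{Gl} H.-J. Glaeske, \emph{Eine asymptotische Funktionalgleichung f\"ur eine Funktion eines ebenen Halbgitters}, J. Math. Soc. Japan \textbf{18} (1966), no. 3.

\bibitem{LZ} J. Lewis and D. Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.

\bibitem{Le} J. Lewittes, \emph{Analytic continuation of Eisenstein series}, Trans. Amer. Math. Soc. \textbf{171} (1972), 469--490.

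\bibitem{LR} Y. Li and C. Roehrig, \emph{Mock Maass forms revisited}, arXiv:2304.10797.

\bibitem{LoOs} J. Lovejoy and R. Osburn, \emph{Real quadratic double sums}, Indag. Math. \textbf{26} (2015), 697--712; arXiv:1502.01109.

\bibitem{Za3} D. Zagier, \emph{The Mellin transform and other useful analytic techniques}, appendix to E. Zeidler, Quantum Field Theory I, Springer, 2006.

\bibitem{Za} D. Zagier, \emph{Quantum modular forms}, in: Quanta of Maths, Clay Math. Proc. \textbf{11} (2010), 659--675.

\bibitem{Za2} D. Zagier, \emph{Holomorphic quantum modular forms}, lecture, Bonn, 2020.

\bibitem{Zw} S. Zwegers, \emph{Mock Maass theta functions}, Q. J. Math. \textbf{63} (2012), 753--770.

\end{thebibliography}

\end{document}
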